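\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{subsection}

\newcommand\au{\underline{A}}
\newcommand\bu{\underline{B}}
\newcommand\cu{\underline{C}}
\newcommand\du{\underline{D}}
\newcommand\eu{\underline{E}}
\newcommand\ou{\underline{O}}
\newcommand\hw{\underline{Hw}}
\newcommand\z{\mathbb{Z}}
\newcommand\n{\mathbb{N}}
\newcommand\s{\mathbb{S}}
\newcommand\fp{\mathbb{F}_p}
\newcommand\calk{\mathrm{Calk}}
\DeclareMathOperator\perf{Perf}
\DeclareMathOperator\co{Cone}
\DeclareMathOperator\Fib{Fib}
\DeclareMathOperator\fib{fib}
\DeclareMathOperator\map{map}
\DeclareMathOperator\thh{THH}
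\DeclareMathOperator\tc{TC}
\DeclareMathOperator\id{id}
\DeclareMathOperator*\colim{colim}

\begin{document}

\title{On the $K$-theory spectra of categories with bounded weight structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which spectra are algebraic $K$-theory spectra of stable $\infty$-categories with bounded weight structures or, equivalently, of connective ring spectra. The Dundas--Goodwillie--McCarthy theorem turns out to be the only restriction: a $K(\s)$-module occurs if and only if it is a pullback of a $K(\z)$-module and of the topological cyclic homology of a connective cyclotomic spectrum, in the way prescribed by that theorem. Every connective spectrum occurs; for instance, there is a connective ring spectrum whose $K$-theory is the sphere spectrum. On the other hand, a finite spectrum occurs only if it is connective. The constructions are based on weight-exact localizations.
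\end{abstract}

\tableofcontents

\section*{Introduction}

The subject of this paper is the following question: which spectra are the $K$-theory spectra of categories that admit a bounded weight structure? We give a complete answer.

Weight structures were defined by Bondarko \cite{bws} and by Pauksztello \cite{pau}. Bondarko and Sosnilo \cite{bs} singled out their construction and classification as basic problems, and developed two tools: generation by negative classes, and weight-exact localizations (see \cite{bsh} and \cite{np} for later work). One would like to know how much these tools can produce, and what prevents a given category from carrying a bounded weight structure. We measure both by non-connective algebraic $K$-theory. Call an idempotent complete stable $\infty$-category with a bounded weight structure {\it weighted}; the basic example is $\perf R$ for a connective ring spectrum $R$.

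Two restrictions on the $K$-theory of a weighted category are known. The first one is that its non-positive $K$-groups only depend on the homotopy category of the heart (\cite{bws}, \cite{sos}). The second one is the theorem of Dundas, Goodwillie, and McCarthy (\cite{dgm}; see \cite{es} for its categorical form), which recovers $K(\cu)$ from the $K(\z)$-module $K(\cu\otimes \z)$ and the connective cyclotomic spectrum $\thh(\cu)$. For categories without any additional structure there are no restrictions at all: Ramzi, Sosnilo, and Winges \cite{rsw} proved that every spectrum is the $K$-theory of a stable category (see also \cite{rswm}, and Thomason's earlier theorem \cite{tho} on symmetric monoidal categories). The restrictions imposed by bounded $t$-structures are studied in \cite{agh} and \cite{efi}.

Our main result is a converse to the Dundas--Goodwillie--McCarthy theorem. We write $T$ for the profinite completion of $\tc$. Theorem \ref{tmain} says that {\it a $K(\s)$-module is the $K$-theory of a weighted category (equivalently, of a connective ring spectrum) if and only if it has the form
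$$N\times_{T(Y\otimes \thh(\z))}T(Y)$$
for a connective cyclotomic spectrum $Y$ and a morphism of $K(\z)$-modules $N\to T(Y\otimes\thh(\z))$.}

Two further results make this class of spectra more concrete. {\it Every connective spectrum is the $K$-theory of a connective ring spectrum} (Corollary \ref{cconn}). Conversely, {\it if the $K$-theory of a weighted category is a finite spectrum then it is connective} (Theorem \ref{tfin}). So the sphere $\s[n]$ occurs precisely when $n\ge 0$, whereas by \cite{rsw} all spheres occur for arbitrary stable categories.

The difficulty is that one cannot desuspend weighted categories, as the last statement shows. We attach cells to $K$-theory by three different methods. Cells of non-negative dimension can be attached to any weighted category; this uses weighted versions of the Karoubi--Wagoner cone and of Waldhausen's path construction \cite{wal}. Cells of arbitrary dimension can be attached to the homotopy $K$-theory of $\z$-linear categories; here we use that the loop ring is inverse to the suspension ring, as in the work of Corti\~nas and Thom \cite{ct}. What remains is the group $\tc_{-1}$. We show that a spherical form of the nodal cubic supplies all of its elements.

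The paper is organized as follows.

In \S\ref{sprel} we list the results that we quote, and prove a lemma on pullbacks of weight-exact localizations.

In \S\ref{scells} we realize cones, certain fibres, and geometric realizations by weighted categories, and use them to attach cells.

In \S\ref{sclass} we study the nodal ring and prove the classification theorem.

In \S\ref{sfin} we treat finite spectra.

\section{Preliminaries}\label{sprel}

In \S\ref{sconv} we fix the notation and recall some facts on $K$-theory and trace methods. In \S\ref{sw} we discuss weighted categories.

\subsection{Conventions and some facts on $K$-theory}\label{sconv}

\begin{itemize}
\item A {\it category} is a small idempotent complete stable $\infty$-category, and functors between categories are exact. A class of objects {\it generates} a category if it lies in no proper thick subcategory.

\item $\eu/\au$ is the idempotent completion of the Verdier quotient by a thick subcategory. The sequence $\au\to\eu\to\eu/\au$ is then called {\it exact}.

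\item A {\it ring} is an $\mathbb{E}_1$-ring spectrum. We often write $R$ instead of $\perf R$.

\item $\Lambda$ denotes either $\s$ or $\z$, and a $\Lambda$-linear category is a $\perf\Lambda$-module. Undecorated tensor products are taken over $\s$. Tensor products preserve colimits and exact sequences.

\item An {\it invariant} is a functor from $\Lambda$-linear categories into a cocomplete stable $\infty$-category that respects filtered colimits and sends exact sequences to cofibre sequences. Our examples are non-connective $K$-theory, $\thh$ (with values in cyclotomic spectra), and, for $\Lambda=\z$, homotopy $K$-theory $KH(\du)=|K(\du\otimes_\z\z[\Delta^\bullet])|$.

\item For a bounded below cyclotomic spectrum $Y$ (in the sense of \cite{ns}) we set $Y_\z=Y\otimes\thh(\z)$, and write $T(Y)$ for the profinite completion of $\tc(Y)=\map(\s,Y)$.
\end{itemize}

\begin{pr}\label{pk}
Let $Y$ be a connective cyclotomic spectrum and $R$ a connective ring.
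\begin{enumerate}
\item\label{ik1} $K$, $KH$, and $\tc$ are lax symmetric monoidal, and so are the trace $K\to\tc$ and the transformation $K\to KH$. In particular, $T(Y)$ is a $K(\s)$-module and $T(Y_\z)$ is a $K(\z)$-module, naturally in $Y$.

\item\label{ik2} $T(Y)$ is $(-1)$-connective. It is the $\tc$ of the profinite completion of $Y$.

\item\label{ik3} The spectrum of cyclotomic maps from $\thh(\s[t])/\thh(\s)$ into $Y$ is connective.

\item\label{ik4} $K(R)\simeq K(R\otimes\z)\times_{\tc(R\otimes \z)}\tc(R)$, and $K_n(R)\cong K_n(\pi_0R)$ for $n\le 0$.

\item\label{ik5} For a Milnor square of discrete rings $A=B\times_{B'}A'$ the map $K(A)\to K(B)\times_{K(B')}K(A')$ is bijective on $\pi_n$ for $n\le0$, and its analogue for $KH$ is an equivalence. If $R$ is a $\z$-algebra then $KH(R)\simeq KH(\pi_0R)$.
\end{enumerate}
\end{pr}
\begin{proof}
For assertion \ref{ik1} see \cite{bgt}, and for assertion \ref{ik2} see \cite[\S II.4]{ns} and \cite[\S2]{cmm}. The spectrum in assertion \ref{ik3} is $\operatorname{TR}(Y)$ by \cite{mcc}. This is the limit of a tower of connective spectra with connective fibres; hence it is connective. Assertion \ref{ik4} combines \cite[Theorem 7.0.0.2]{dgm} with \cite{sos}. Assertion \ref{ik5} is due to Bass and Weibel; see \cite{wei} and \cite{lt}.
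\end{proof}

\subsection{Weighted categories: basics}\label{sw}

\begin{defi}
A {\it weighted category} is a category $\cu$ with a bounded weight structure on its homotopy category. Its heart $\hw(\cu)$ is considered as a full additive $\infty$-subcategory of $\cu$. A functor between weighted categories is {\it weight-exact} if it respects hearts.

A class of objects is {\it negative} if the mapping spectra between its elements are connective.

If $\eu$ is weighted and $\au\subset\eu$ is generated by objects of the heart then we call $\eu\to\eu/\au$ a {\it pure localization} (following \cite{bs}).
\end{defi}

\begin{pr}\label{pw}
\begin{enumerate}
\item\label{iw1} A category generated by a negative class is weighted. Its heart consists of the retracts of finite sums of elements of this class.

\item\label{iw2} For weighted $\cu$ the group $K_0(\cu)$ is the split Grothendieck group of $\hw(\cu)$. Moreover, $|S_\bullet\hw(\cu)^\simeq|\simeq|S_\bullet\cu^\simeq|$, where $S_m\hw(\cu)\subset S_m\cu$ consists of the sequences of split monomorphisms in the heart.

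\item\label{iw3} If $q:\eu\to\eu/\au$ is a pure localization then $\eu/\au$ is weighted and $q$ is weight-exact. On homotopy classes of morphisms between objects of $\hw(\eu)$ the functor $q$ is surjective, and kills precisely the morphisms that factor through $\hw(\au)$.

\item\label{iw4} Weighted $\Lambda$-linear categories are closed under direct sums and $\otimes_\Lambda$, and under filtered colimits and pushouts along weight-exact functors.

\item\label{iw5} Any pushout $\du\to\du'$ of a full embedding $i:\au\to\eu$ is a full embedding, and $\du'/\du\simeq\eu/\au$.
\end{enumerate}
\end{pr}
\begin{proof}
For assertion \ref{iw1} see \cite[Theorem 4.3.2]{bws}. Assertion \ref{iw2} is the theorem of the heart; see \cite[Theorem 5.3.1]{bws}, \cite{fon}, and \cite{hs}. For assertion \ref{iw3} see \cite[Proposition 8.1.1]{bws} or \cite[Theorem 3.1.3 and Remark 4.2.3]{bs}.

\ref{iw4}. All the cases except pushouts follow from assertion \ref{iw1}. The forgetful functor from categories to additive $\infty$-categories has a left adjoint. Its values are weighted, and it sends $\hw(\cu)$ to $\cu$ (see \cite[\S3]{sos}). It remains to note that left adjoints preserve pushouts.

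\ref{iw5}. Let the pushout be taken along $f:\au\to\du$. Then $\operatorname{Ind}\du'$ is the pullback of the right adjoints $i^R:\operatorname{Ind}\eu\to\operatorname{Ind}\au$ and $f^R:\operatorname{Ind}\du\to\operatorname{Ind}\au$. Its projection to $\operatorname{Ind}\du$ has the fully faithful left adjoint $d\mapsto(if^Rd,d)$, and has the same kernel as $i^R$.
\end{proof}

Pullbacks need more care.

\begin{lem}\label{lpull}
Let $q:\eu\to\eu/\au$ be a pure localization and $g:\bu\to\eu/\au$ a weight-exact functor.

1. Assume that $\bu$ is generated by objects $b\in\hw(\bu)$ such that $g(b)$ lifts to $\hw(\eu)$. Then $\bu'=\bu\times_{\eu/\au}\eu$ is weighted, its heart consists of the pairs of objects of the hearts, and $\au\to\bu'\to\bu$ is exact.

2. An object $x\in\hw(\eu/\au)$ whose class in $K_0$ is zero lifts to $\hw(\eu)$.
\end{lem}
\begin{proof}
1. Exact sequences are stable under pullbacks (see \cite[Appendix A]{nine}). The mapping spectrum between two pairs of objects of the hearts is a pullback of connective spectra in which one of the maps is surjective on $\pi_0$, by Proposition \ref{pw}(\ref{iw3}). So these pairs form a negative class. The thick subcategory that they generate contains $\au$, and its image generates $\bu$. Hence it equals $\bu'$.

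2. By Proposition \ref{pw}(\ref{iw2}) we have $x\oplus y\simeq y$ for some $y$ in the heart. After adding a complement we can assume that $y=q(e)$ with $e\in\hw(\eu)$. Lift the inclusion $y\to x\oplus y\simeq y$ and its retraction to endomorphisms $d$ and $r$ of $e$. Then $\id_e-rd=\beta\alpha$ for some $\alpha:e\to a$ and $\beta:a\to e$ with $a\in\hw(\au)$. So $(d,\alpha):e\to e\oplus a$ is a split monomorphism. Its cokernel belongs to $\hw(\eu)$ and lifts $x$.
\end{proof}

\section{On attaching cells to weighted categories}\label{scells}

In \S\ref{sop} we realize some operations on spectra by operations on weighted categories. In \S\ref{spos} we attach cells of non-negative dimension, and in \S\ref{sneg} we attach arbitrary cells to homotopy $K$-theory.

In this section all categories are weighted and $\Lambda$-linear, and all functors are weight-exact and $\Lambda$-linear.

\subsection{Cones, fibres, and geometric realizations}\label{sop}

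Let $\Gamma$ be the thick subcategory of spectra generated by $\gamma=\bigoplus_\n\s$. It is weighted (cf. \cite[Theorem 2.2.1]{bs}), and $\Gamma\to\calk:=\Gamma/\perf\s$ is a pure localization. Countable sums give an Eilenberg swindle on $\Gamma$. Hence any invariant $E$ satisfies
$$E(\cu\otimes\Gamma)=0,\qquad E(\cu\otimes\calk)\simeq E(\cu)[1].$$
Since $\gamma\oplus\gamma\simeq\gamma$, the generators $P\otimes\gamma$ of $\cu\otimes\calk$, where $P\in\hw(\cu)$, have class zero. Taking complements, we see that {\it every element of $K_0(\cu\otimes\calk)$ is the class of an object of the heart}.

\begin{pr}\label{pop}
The following statements hold naturally in the invariant $E$.
\begin{enumerate}
\item\label{io1} To $f:\cu\to\du$ one can functorially assign a full embedding $\du\to\co(f)$ that identifies $E(\co(f))$ with the cofibre of $E(f)$.

\item\label{io2} For $g:\bu\to\cu\otimes\calk$ there is a full embedding $\cu\to\Fib(g)$ and a cofibre sequence $E(\cu)\to E(\Fib(g))\to E(\bu)\xrightarrow{E(g)}E(\cu)[1]$.

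\item\label{io3} For a simplicial category $\cu_\bullet$ there is a full embedding $\cu_0\to|\cu_\bullet|$ into a weighted category such that $E(|\cu_\bullet|)\simeq|E(\cu_\bullet)|$ under $E(\cu_0)$.

\item\label{io4} Let $\Lambda=\s$. For any $\cu$ there is a connective ring $R$ with $E(R)\simeq E(\cu)$.
\end{enumerate}
\end{pr}
\begin{proof}
\ref{io1}. Take the pushout of $\cu\to\cu\otimes\Gamma$ along $f$, and apply Proposition \ref{pw}(\ref{iw4},\ref{iw5}).

\ref{io2}. Let $\ou$ be the cone of the diagonal $\perf\s\to\perf\s\times\perf\s$. The first factor gives full embeddings $\du\to\du\otimes\ou$ that are natural in $\du$ and induce equivalences on all invariants. The category $\ou$ is generated by the image of $\gamma$, since $(\s,\s)$ is a retract of it. So $\bu\otimes\ou$ is generated by objects of the heart of class zero. By both parts of Lemma \ref{lpull}, we can define $\Fib(g)$ as the pullback of the pure localization $\cu\otimes\Gamma\otimes\ou\to\cu\otimes\calk\otimes\ou$ along $g\otimes\ou$.

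\ref{io3}. Let $I=\{0\leftarrow 01\to1\}$. For an $I$-diagram $\du$ set $P(\du)=\co(\du_{01}\to\du_0\times\du_1)$. Changing the sign on $E(\du_1)$ identifies $E(P(\du))$ with $\colim_IE(\du)$. This identification is natural in $\du$ and compatible with the full embedding $\du_0\to P(\du)$. Applying $P$ in each variable in turn we obtain a functor $P^n$ that realizes colimits over $I^n$.

For a non-empty finite $S\subset\n$ let $\cu_S$ be the value of $\cu_\bullet$ at the ordered set $S$. For $\sigma\in I^n$ define $\varphi_n(\sigma)\subset\{0,\dots,n\}$ by $\varphi_0=\{0\}$ and
$$\varphi_n(\sigma,0)=\varphi_{n-1}(\sigma),\quad \varphi_n(\sigma,01)=\varphi_{n-1}(\sigma)\cup\{n\},\quad \varphi_n(\sigma,1)=\{n\}.$$
The colimit of a contravariant diagram $X$ on the non-empty subsets of $\{0,\dots,n\}$ is the pushout of
$$\colim_S X_S\leftarrow\colim_S X_{S\cup\{n\}}\to X_{\{n\}},$$
where $S$ runs through the non-empty subsets of $\{0,\dots,n-1\}$. By induction it equals $\colim_{I^n}X_{\varphi_n}$. For $X_S=E(\cu_S)$ this is the colimit of $E(\cu_\bullet)$ over $\Delta_{\le n}^{op}$, by \cite[Lemma 1.2.4.17]{ha}. So we can take $|\cu_\bullet|=\colim_nP^n(\cu_{\varphi_n})$, where the transition functors are the embeddings $\du_0\to P(\du)$ in the last variable.

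\ref{io4}. Let $G\in\operatorname{Ind}\cu$ be the sum of a set of representatives for the objects of $\hw(\cu)$. It is negative; so it generates a weighted category $\eu\supset\cu$. Apply Lemma \ref{lpull}(1) to the functor $\perf\s\to\eu/\cu$ that sends $\s$ to $G$. We obtain an exact sequence $\cu\to\bu'\to\perf\s$ with the section $s:\s\mapsto(\s,G)$. The object $(\s,G)$ generates $\bu'$, since all objects of $\hw(\cu)$ are retracts of it. Hence $\co(s)$ is generated by one object of its heart, that is, $\co(s)\simeq\perf R$ with $R$ connective. Finally, $E(\co(s))\simeq E(\cu)$.
\end{proof}

\subsection{Cells of non-negative dimension}\label{spos}

\begin{lem}\label{lcell}
For $n\ge-1$ and $\kappa\in K_n(\cu)$ there is a full embedding $\cu\to\cu'$ that fits into a cofibre sequence of $K(\Lambda)$-modules
$$K(\Lambda)[n]\xrightarrow{\kappa}K(\cu)\to K(\cu').$$
If $\Lambda=\z$ then we also have the corresponding sequence for $KH$.
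\end{lem}
\begin{proof}
If $n=-1$ then $\kappa$ is the class of an object of $\hw(\cu\otimes\calk)$. This object defines a functor $g:\perf\Lambda\to\cu\otimes\calk$, and we take $\cu'=\Fib(g)$.

Let $n\ge0$. The category $S_m\cu$ is generated by the negative class of sequences $0\to\dots\to0\to P=\dots=P$ with $P\in\hw(\cu)$. So it is weighted, its heart is $S_m\hw(\cu)$, and the simplicial operators are weight-exact. Recall the exact sequence of simplicial categories
\begin{equation}\label{epath}
\cu\to S_{\bullet+1}\cu\xrightarrow{d_0}S_\bullet\cu .
\end{equation}
Here $d_0$ is levelwise a pure localization that is essentially surjective on hearts. The middle term is simplicially contractible; hence $|K(S_\bullet\cu)|\simeq K(\cu)[1]$. By \cite[\S1.5]{wal} and Proposition \ref{pw}(\ref{iw2}), the map
$$|S_\bullet\hw(\cu)^\simeq|\to\Omega^\infty|K(S_\bullet\cu)|\simeq\Omega^\infty(K(\cu)[1])$$
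is bijective on $\pi_{n+1}$.

Every simplicial space receives a map from a simplicial set that is an equivalence on realizations: take the levelwise vertices of a Reedy fibrant model. By simplicial approximation, $\kappa$ is therefore represented by a map $U_\bullet\to S_\bullet\hw(\cu)^\simeq$, where $U_\bullet$ is a subdivision of $\partial\Delta^{n+2}$. Choose a base vertex $*$ of $U_\bullet$. Our map is pointed, since $S_0\cu=0$. It corresponds to a weight-exact simplicial functor
$$\bu_\bullet\to S_\bullet\cu,\qquad \bu_m=\bigoplus_{U_m\setminus\{*\}}\perf\Lambda .$$
By construction, the induced map $|K(\bu_\bullet)|=K(\Lambda)[n+1]\to K(\cu)[1]$ is $\kappa[1]$.

Now pull (\ref{epath}) back along this functor. Lemma \ref{lpull}(1) gives an exact sequence $\cu\to\eu_\bullet\to\bu_\bullet$ of simplicial weighted categories. It maps to (\ref{epath}); hence the boundary of the cofibre sequence $K(\cu)\to|K(\eu_\bullet)|\to K(\Lambda)[n+1]$ is $\kappa[1]$. So we can take $\cu'=|\eu_\bullet|$.

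In both cases the argument applies to $KH$ as well, since $KH(\z)=K(\z)$.
\end{proof}

\begin{theo}\label{temb}
Let $f:K(\cu)\to X$ be a morphism of $K(\Lambda)$-modules whose cofibre is connective. Then there is a weight-exact full embedding $\cu\to\cu'$ such that $K(\cu')\simeq X$ under $K(\cu)$.
\end{theo}
\begin{proof}
The fibre $F$ of $f$ is $(-1)$-connective. Let $\alpha\in\pi_nF$ with $n\ge-1$. It gives a class $\kappa\in K_n(\cu)$ along with a null-homotopy of $f\kappa$. Apply Lemma \ref{lcell} to $\kappa$, and extend $f$ using this null-homotopy. The new fibre is the cofibre of $\alpha:K(\Lambda)[n]\to F$. It is still $(-1)$-connective, and $\alpha$ vanishes in it.

The $\infty$-category of pairs $(\du,K(\du)\to X)$ has filtered colimits, and the fibre commutes with them. So by transfinite induction we can kill all the elements of $\pi_*F$. Repeating this countably many times and passing to the colimit we obtain a pair whose fibre is zero.
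\end{proof}

\begin{coro}\label{cconn}
Every connective $K(\s)$-module, and so every connective spectrum, is the $K$-theory of a connective ring.
\end{coro}
\begin{proof}
Apply the theorem to $\cu=0$, and then Proposition \ref{pop}(\ref{io4}). Any spectrum is a $K(\s)$-module via the ring map $K(\s)\to\thh(\s)=\s$.
\end{proof}

\begin{rema}
In Theorem \ref{temb} the functor $\cu'\to\cu'/\cu$ is a pure localization. Thus every extension of a connective $K(\s)$-module by $K(\cu)$ is the localization sequence of a weight-exact localization with kernel $\cu$.
\end{rema}

\subsection{Arbitrary cells for homotopy $K$-theory}\label{sneg}

In this subsection $\Lambda=\z$. Set $H\du=|\du\otimes_\z\z[\Delta^\bullet]|$. By Proposition \ref{pop}(\ref{io3}),
\begin{equation}\label{eh}
K(H\du)\xrightarrow{\sim}KH(H\du)\xleftarrow{\sim}KH(\du).
\end{equation}

Let $Q_\z=\z[t]\times_{\z\times\z}\z$ be the ring of polynomials that have the same values at $0$ and $1$. Set $\Omega=H\co(\perf\z\to\perf Q_\z)$. Any $\du$ is a filtered colimit of categories of perfect modules over connective $\z$-algebras. So Proposition \ref{pk}(\ref{ik5}) shows that $KH(\du\otimes_\z-)$ sends the square defining $Q_\z$ to a pullback. It follows that $K(\Omega)=KH(\Omega)$ is a free $K(\z)$-module on a class $\omega$ of degree $-1$, and that multiplication by $\omega$ is an equivalence $KH(\du)[-1]\to KH(\du\otimes_\z\Omega)$. Similarly, multiplication by a generator $\sigma$ of $K_1(\calk)$ is an equivalence $KH(\du)[1]\to KH(\du\otimes\calk)$.

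Choose an object of $\hw(\Omega\otimes\calk)$ whose class is $\omega\sigma$. Tensoring with it gives functors
$$\varepsilon:\du\to\du\otimes_\z\Omega\otimes\calk,$$
and these induce equivalences on $KH$.

\begin{pr}\label{pkh}
Let $h:KH(\bu)\to W$ be any morphism of $K(\z)$-modules. Then there is a functor $g:\bu\to\au\otimes\calk$ and an equivalence $K(\au\otimes\calk)\simeq W$ that identifies $K(g)$ with $K(\bu)\to KH(\bu)\xrightarrow{h}W$.
\end{pr}
\begin{proof}
We claim that for any $\du$, any $n\in\z$, and any $\kappa\in KH_n(\du)$ there is a functor $\du\to\du'$ with a cofibre sequence $K(\z)[n]\xrightarrow{\kappa}KH(\du)\to KH(\du')$. By (\ref{eh}) we can assume that $\kappa$ comes from $K_n(\du)$. For $n\ge0$ we apply Lemma \ref{lcell}.

Let $n=-m<0$. Then $\kappa\sigma^m$ is the class of an object of the heart of $\du\otimes\calk^{\otimes m}$. Tensoring with this object gives a functor
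$$f:\Omega^{m}\to\du\otimes_\z\Omega^{m}\otimes\calk^{\otimes m},$$
where $\Omega^m$ is the $m$th tensor power of $\Omega$ over $\z$. It sends the free generator $\omega^m$ of $KH(\Omega^m)$ to $\pm\varepsilon^m(\kappa)$. So we can take $\du'=\co(f)$, which receives a functor from $\du$ via $\varepsilon^m$. This proves the claim.

Now the argument for Theorem \ref{temb} works without any connectivity assumption. It gives $\bu\to\du$ with $KH(\du)\simeq W$ under $KH(\bu)$. Set $\au=H(\du\otimes_\z\Omega)$, and let $g$ be the composition
$$\bu\to\du\xrightarrow{\varepsilon}\du\otimes_\z\Omega\otimes\calk\to\au\otimes\calk.$$
The last two functors are $KH$-equivalences, and $K(\au\otimes\calk)\simeq KH(\au\otimes\calk)$ by (\ref{eh}).
\end{proof}

\section{On the classification of $K$-theory spectra}\label{sclass}

The spectrum $T(Y)$ is only $(-1)$-connective; so Theorem \ref{temb} misses it by one degree. In \S\ref{snode} we close this gap, and in \S\ref{smain} we prove the main theorem.

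\subsection{The nodal ring and $\tc_{-1}$}\label{snode}

Recall that $\s[t]$ is the free ring on one generator. Map it to $\s\times\s$ by $t\mapsto(0,1)$, and set $Q=\s[t]\times_{\s\times\s}\s$. This ring is connective, since $\z[t]\to\z\times\z$ is surjective. We have $Q\otimes\z=Q_\z$, and hence $\pi_0Q=Q_\z$. By Proposition \ref{pk}(\ref{ik4},\ref{ik5}), the spectrum $K(Q)$ is $(-1)$-connective.

\begin{pr}\label{pnode}
Let $Y$ be a connective cyclotomic spectrum and $\tau\in\pi_{-1}T(Y)$. Then there is a commutative square of $K(\s)$-modules
$$\begin{CD}
K(Q)@>{a}>>T(Y)\\
@VVV@VVV\\
KH(Q_\z)@>{b}>>T(Y_\z)
\end{CD}$$
with the canonical vertical maps, such that $b$ is $K(\z)$-linear and $\tau$ lies in the image of $\pi_{-1}(a)$.
\end{pr}
\begin{proof}
Profinite completion of $Y$ does not change the right hand column. So we can assume that $T(Y)=\tc(Y)$, and then $\tau$ is a cyclotomic map $\s[-1]\to Y$.

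For an invariant $E$ of $\s$-linear categories set
$$E^\natural=\fib\bigl(E(\s[t])/E(\s)\to E(\s\times\s)/E(\s)\simeq E(\s)\bigr).$$
We have a boundary map $\partial:E(\s)[-1]\to E^\natural$, and the square defining $Q$ gives a map $E(Q)\to E^\natural$. Both are natural in $E$. We write $K_\z$ and $KH_\z$ for the invariants $K(-\otimes\z)$ and $KH(-\otimes\z)$.

The obstruction to extending $\tau$ along $\partial:\s[-1]\to\thh^\natural$ lies in
$$\pi_{-1}\map\bigl(\thh(\s[t])/\thh(\s),Y\bigr).$$
This group is zero by Proposition \ref{pk}(\ref{ik3}). An extension $\thh^\natural\to Y$ and the trace give a commutative diagram
$$\begin{CD}
K(Q)@>>>K^\natural@>>>T(\thh^\natural)@>>>T(Y)\\
@VVV@VVV@VVV@VVV\\
K(Q_\z)@>>>K_\z^\natural@>>>T((\thh^\natural)_\z)@>>>T(Y_\z)
\end{CD}$$
whose lower row is $K(\z)$-linear. The rings $\z$ and $\z[t]$ are regular; so $K_\z^\natural\simeq KH_\z^\natural$. Hence the lower row factors through $KH(Q_\z)$. This defines $a$ and $b$.

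By Proposition \ref{pk}(\ref{ik4}), the first two vertical arrows are bijective on $\pi_{-1}$. By part \ref{ik5} of that proposition, $\partial(1)\in\pi_{-1}K_\z^\natural$ comes from $K_{-1}(Q_\z)$. Thus $\partial(1)\in\pi_{-1}K^\natural$ comes from $K_{-1}(Q)$. Its image in $\pi_{-1}T(Y)$ is $\tau$ by construction.
\end{proof}

\subsection{A converse to the Dundas--Goodwillie--McCarthy theorem}\label{smain}

\begin{theo}\label{tmain}
For a $K(\s)$-module $X$ the following conditions are equivalent.

A. $X\simeq K(\cu)$ for a weighted category $\cu$.

B. $X\simeq K(R)$ for a connective ring $R$.

C. There are a connective cyclotomic spectrum $Y$ and a morphism of $K(\z)$-modules $N\to T(Y_\z)$ such that $X\simeq N\times_{T(Y_\z)}T(Y)$.
\end{theo}
\begin{proof}
A implies B by Proposition \ref{pop}(\ref{io4}).

To deduce C from B we take $Y=\thh(R)$ and $N=K(R\otimes\z)$. By Proposition \ref{pk}(\ref{ik4}), it suffices to check that the fibre of $\tc(Y)\to\tc(Y_\z)$ is profinite complete. The fibre of $\s\to\thh(\z)$ is connective and has finite homotopy groups. So each homotopy group of $\fib(Y\to Y_\z)$ has finite exponent. Hence this spectrum is profinite complete, and so is its $\tc$.

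Now assume C. Let $W$ be the cofibre of $N\to T(Y_\z)$. This is a $K(\z)$-module, and $X\simeq\fib(T(Y)\to W)$.

Let $\bu$ be the direct sum of copies of $\perf Q$ indexed by the elements of $\pi_{-1}T(Y)$. Summing the squares of Proposition \ref{pnode} we obtain a map $a:K(\bu)\to T(Y)$ that is surjective on $\pi_{-1}$. Its source and target are $(-1)$-connective; so its cofibre is connective. Moreover, the composition $K(\bu)\to T(Y)\to W$ factors as
$$K(\bu)\to KH(\bu\otimes\z)\xrightarrow{h}W,$$
where $h$ is $K(\z)$-linear.

Apply Proposition \ref{pkh} to $h$, and compose the resulting functor with $\bu\to\bu\otimes\z$. We obtain a weight-exact functor $g:\bu\to\au\otimes\calk$ such that $K(g)$ is our map $K(\bu)\to W$. By Proposition \ref{pop}(\ref{io2}) for $\Lambda=\s$,
$$K(\Fib(g))\simeq\fib(K(\bu)\to W).$$
So $a$ induces a morphism of $K(\s)$-modules $K(\Fib(g))\to X$. It has the same cofibre as $a$, and this cofibre is connective. Thus Theorem \ref{temb} gives condition A.
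\end{proof}

\begin{rema}
1. Our construction only prescribes $K(\cu)$; we do not claim that $\thh(\cu)\simeq Y$. It is not functorial, and it gives no control on the size of $R$.

2. Corollary \ref{cconn} and the theorem show that every connective $K(\s)$-module satisfies condition C.

3. The theorem has a consequence whose statement does not mention cyclotomic spectra: {\it some shift of a $K(\s)$-module $X$ is the $K$-theory of a weighted category if and only if there are a $K(\z)$-module $M$ and a $K(\s)$-linear map $M\to X$ with bounded below cofibre.}

Indeed, under condition C one can take $M=\fib(N\to T(Y_\z))$, and then the cofibre is $T(Y)$. Conversely, every shift of $M$ satisfies condition C with $Y=0$. So we can shift to make the cofibre connective, and apply Theorem \ref{temb}.
\end{rema}

\section{An application to finite spectra}\label{sfin}

In this section we show that connectivity cannot be weakened in Corollary \ref{cconn}. In \S\ref{stwo} we study maps into finite spectra from the two ingredients of condition C, and in \S\ref{sobs} we combine the results. We fix a prime $p$, and write $H_*$ for homology with coefficients in $\fp$.

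\subsection{Two lemmas on maps into finite spectra}\label{stwo}

The argument for the first lemma is a standard one in the theory of fp-spectra; cf. \cite{mr}.

\begin{lem}\label{lfp}
$\map(M,F/p)=0$ for any $K(\z)$-module $M$ and any finite spectrum $F$.
\end{lem}
\begin{proof}
It suffices to treat $M=K(\z)$ and $F=\s$. Let $V_j$ be the cofibre of the $j$th power of the Adams self-map of $\s/p$. Then $\s/p\simeq\lim_jV_j$ for connectivity reasons. So it suffices to prove that $\map(K(\z)\otimes V_j^\vee,\s)=0$.

The finite spectrum $V_j^\vee$ is $p$-power torsion and $K(1)$-acyclic; hence it annihilates $L_{K(1)}K(\z)$. By the Lichtenbaum--Quillen conjecture, which follows from the work of Voevodsky and Rost (see \cite{cm}), the fibre of $K(\z)/p\to L_{K(1)}K(\z)/p$ is bounded above. Thus $K(\z)\otimes V_j^\vee$ has only finitely many non-zero homotopy groups, each killed by a power of $p$. So it lies in the localizing subcategory generated by the Eilenberg--Mac Lane spectrum $H\fp$. Finally, $\map(H\fp,\s)=0$ by \cite{mar} and \cite{lin}.
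\end{proof}

\begin{lem}\label{ltc}
For a connective ring $R$ and a finite spectrum $F$, any map $T(\thh(R))\to F/p$ is zero on $H_{-1}$.
\end{lem}
\begin{proof}
Choose a free monoid $\Pi$ and a map $\s[\Pi]\to R$ that is surjective on $\pi_0$. The fibre of $\thh(\s[\Pi])\to\thh(R)$ is connective. By Proposition \ref{pk}(\ref{ik2}), the induced map on $\pi_{-1}T$ is surjective, and hence so is the one on $H_{-1}T$. Thus we can assume that $R=\s[\Pi]$.

Then $Y=\thh(R)=\Sigma^\infty_+B$, where $B$ is the cyclic bar construction of $\Pi$, and the Frobenius lifts to a map $\psi:B\to B^{hC_p}$. By the theorem of B\"okstedt, Hsiang, and Madsen (see \cite[Lemma IV.3.1 and Proposition IV.3.4]{ns}), $T(Y)$ is $p$-adically the pullback of
$$Y\xrightarrow{\id-\psi}Y\xleftarrow{\operatorname{tr}}Y_{hS^1}[1],$$
where $\operatorname{tr}$ is the circle transfer. So we have maps $Y[-1]\to\fib(\operatorname{tr})\to T(Y)^\wedge_p$, and they identify $H_{-1}T(Y)$ with the cokernel of $\id-\psi$ on $H_0(B)$. Hence this group is spanned by the classes of the points $\psi(x)$ for $x\in B$.

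Such a point is homotopy fixed by $C_p$; so it extends to a Borel equivariant map $S^1/C_p\to B$. For the $S^1$-space $S^1/C_p$ the fibre of the transfer is the Thom spectrum $(BC_p)^{-L}[1]$, where $L$ is the tautological complex line bundle. Thus it suffices to verify that any map from this Thom spectrum into a finite spectrum is zero on $H_{-1}$.

Otherwise the Thom class $u$ would be pulled back from a finite spectrum, and would be killed by all Steenrod operations of large degree. Yet its total Steenrod power (its total square if $p=2$) equals $u\cdot(1+c_1(L)^{p-1})^{-1}$, and $c_1(L)$ is not nilpotent in $H^*(BC_p;\fp)$.
\end{proof}

\subsection{An obstruction to the existence of weight structures}\label{sobs}

\begin{theo}\label{tfin}
1. Let $\cu$ be a weighted category. Then any map from $K(\cu)$ into a finite spectrum is zero on $H_i$ for all $i<0$.

2. A finite spectrum is the $K$-theory of a weighted category if and only if it is connective.
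\end{theo}
\begin{proof}
1. For a finite spectrum $F$ the map $F\to F/p$ is injective on $H_*$. So it suffices to consider a map $f:K(\cu)\to F/p$. By Theorem \ref{tmain} and its proof we can assume that $\cu=\perf R$, and then the fibre of $K(R)\to T(\thh(R))$ is a $K(\z)$-module. By Lemma \ref{lfp}, $f$ factors through $T(\thh(R))$. This spectrum is $(-1)$-connective, and it remains to apply Lemma \ref{ltc}.

2. The ``if'' part is contained in Corollary \ref{cconn}. Conversely, assume that $K(\cu)$ is finite, and apply assertion 1 to its identity for every $p$. Its integral homology groups are finitely generated; so they vanish in negative degrees. Hence $K(\cu)$ is connective by the Hurewicz theorem.
\end{proof}

\begin{rema}
This obstruction is not detected by the $K$-groups. By \cite{rsw} there is a category whose $K$-theory is $\s[-1]$, and it admits no bounded weight structure. However, the product of Eilenberg--Mac Lane spectra with the same homotopy groups is a $K(\z)$-module; so by Theorem \ref{tmain} it is the $K$-theory of a weighted category.
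\end{rema}

\begin{thebibliography}{99}

\bibitem{agh} Antieau B., Gepner D., Heller J., $K$-theoretic obstructions to bounded $t$-structures, Invent. Math. 216 (2019).

\bibitem{bgt} Blumberg A., Gepner D., Tabuada G., Uniqueness of the multiplicative cyclotomic trace, Adv. Math. 260 (2014).

\bibitem{bws} Bondarko M.V., Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general), J. $K$-theory 6 (2010).

\bibitem{bsh} Bondarko M.V., Shamov S.V., Completing hearts of triangulated categories via weight-exact localizations, arXiv:2410.20562.

\bibitem{bs} Bondarko M.V., Sosnilo V.A., On purely generated $\alpha$-smashing weight structures and weight-exact localizations, arXiv:1712.00850.

\bibitem{nine} Calm\`es B., Dotto E., Harpaz Y., Hebestreit F., Land M., Moi K., Nardin D., Nikolaus T., Steimle W., Hermitian $K$-theory for stable $\infty$-categories II: cobordism categories and additivity, arXiv:2009.07224.

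\bibitem{cm} Clausen D., Mathew A., Hyperdescent and \'etale $K$-theory, Invent. Math. 225 (2021).

\bibitem{cmm} Clausen D., Mathew A., Morrow M., $K$-theory and topological cyclic homology of henselian pairs, J. Amer. Math. Soc. 34 (2021).

\bibitem{ct} Corti\~nas G., Thom A., Bivariant algebraic $K$-theory, J. reine angew. Math. 610 (2007).

\bibitem{dgm} Dundas B., Goodwillie T., McCarthy R., The local structure of algebraic $K$-theory, Springer, 2013.

\bibitem{efi} Efimov A.I., Theorem of the heart for Weibel's homotopy $K$-theory, arXiv:2603.08653.

\bibitem{es} Elmanto E., Sosnilo V., On nilpotent extensions of $\infty$-categories and the cyclotomic trace, Int. Math. Res. Not. (2022).

\bibitem{fon} Fontes E., Weight structures and the algebraic $K$-theory of stable $\infty$-categories, arXiv:1812.09751.

\bibitem{hs} Hebestreit F., Steimle W., Stable moduli spaces of hermitian forms, arXiv:2103.13911.

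\bibitem{lt} Land M., Tamme G., On the $K$-theory of pullbacks, Ann. of Math. 190 (2019).

\bibitem{lin} Lin T.Y., Duality and Eilenberg--Mac Lane spectra, Proc. Amer. Math. Soc. 56 (1976).

\bibitem{ha} Lurie J., Higher algebra, 2017.

\bibitem{mr} Mahowald M., Rezk C., Brown--Comenetz duality and the Adams spectral sequence, Amer. J. Math. 121 (1999).

\bibitem{mar} Margolis H.R., Eilenberg--Mac Lane spectra, Proc. Amer. Math. Soc. 43 (1974).

\bibitem{mcc} McCandless J., On curves in $K$-theory and TR, arXiv:2102.08281.

\bibitem{np} Nikolaus T., P\"utzst\"uck P., Unbounded weight structures: (re)construction and completion, arXiv:2605.00783.

\bibitem{ns} Nikolaus T., Scholze P., On topological cyclic homology, Acta Math. 221 (2018).

\bibitem{pau} Pauksztello D., Compact corigid objects in triangulated categories and co-$t$-structures, Cent. Eur. J. Math. 6 (2008).

\bibitem{rsw} Ramzi M., Sosnilo V., Winges C., Every spectrum is the $K$-theory of a stable category, arXiv:2401.06510.

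\bibitem{rswm} Ramzi M., Sosnilo V., Winges C., Every motive is the motive of a stable $\infty$-category, arXiv:2503.11338.

\bibitem{sos} Sosnilo V., Theorem of the heart in negative $K$-theory for weight structures, Doc. Math. 24 (2019).

\bibitem{tho} Thomason R.W., Symmetric monoidal categories model all connective spectra, Theory Appl. Categ. 1 (1995).

\bibitem{wal} Waldhausen F., Algebraic $K$-theory of spaces, Lecture Notes in Math. 1126, Springer, 1985.

\bibitem{wei} Weibel C., Homotopy algebraic $K$-theory, Contemp. Math. 83 (1989).

\end{thebibliography}

\end{document}
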